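\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mr}{\mathscr}
\newcommand{\bs}{\backslash}
\newcommand{\eis}{\mathrm{eis}}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
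\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Folding the hyperbolic orbifolds\\ attached to unitary Shimura varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Gaay Fortman constructed lattices in $\PO(n,1)$ by gluing real forms of complex ball quotients. We decide exactly which of them are arithmetic, compute the trace fields of the others, and prove his volume conjecture. When two gluing hypersurfaces cross, we show that the lattice is not commensurable with any gluing of arithmetic pieces in the style of Gromov and Piatetski-Shapiro. This gives infinitely many commensurability classes with that property, cocompact and not, in every dimension $n\ge2$. We also obtain, in every dimension, lattices that are not generated by their subarithmetic subgroups.
\end{abstract}

{\footnotesize\tableofcontents}

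\section{Introduction}

The classical way to obtain non-arithmetic lattices in $\PO(n,1)$ for every $n$ is due to Gromov and Piatetski-Shapiro \cite{GPS}: cut arithmetic manifolds along disjoint totally geodesic hypersurfaces and reassemble the pieces. Extending work of Allcock, Carlson and Toledo on real cubic surfaces \cite{ACT10}, de Gaay Fortman \cite{dGF} gave another construction, which glues the real forms of an arithmetic complex ball quotient. By reduction to dimension two, he proved that one sequence $\Gamma^n_\eis$ of the resulting lattices is non-arithmetic, and he treated a second sequence in \cite{dGF2}. He asked which of his lattices are arithmetic and whether $\Gamma^n_\eis$ is commensurable with an earlier example, and he conjectured a formula for its covolume \cite[Questions 1.5 and 1.7, Conjecture 1.10]{dGF}.

We decide arithmeticity for all of these lattices. We show that many of them, including every $\Gamma^n_\eis$, cannot be obtained by the method of Gromov and Piatetski-Shapiro or its variants, even up to commensurability. We also prove the conjecture.

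The method is as follows. Each lattice $\Gamma$ is defined over a quadratic extension $F'$ of a totally real field $F$, so it has a Galois conjugate $\gamma\mapsto\gamma^s$. We realize this conjugation by an equivariant map $\RR H^n\to\RR H^n$ that folds hyperbolic space along the gluing hypersurfaces. Folding shortens every closed geodesic that crosses a fold. On the other hand, conjugation preserves lengths on any Zariski dense subgroup that lies in an arithmetic lattice. Such a subgroup is therefore confined to one region between the folds.

\subsection{The lattices}\label{sec:setup}

Throughout, $n\ge 2$, $K\subset\CC$ is a CM field, and $F=K\cap\RR$. Let $\mu_K$ be the group of roots of unity of $K$ and $m$ its order. Put
\[
\xi=e^{\pi i/m},\qquad \zeta=\xi^2,\qquad K'=K(\xi),\qquad F'=K'\cap\RR .
\]
Then $K'$ is a CM field, quadratic over $K$, and $F'$ is a totally real quadratic extension of $F$.

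A \emph{Lorentzian hermitian lattice} $\mr L=(K,\Lambda)$ is a free $\OO_K$-module $\Lambda$ of rank $n+1$ with an $\OO_K$-valued hermitian form $h$ that has signature $(n,1)$ on $V=\Lambda\otimes_{\OO_K}\CC$ and is positive definite at the other archimedean places. The \emph{admissible} lattices of \cite{dGF} satisfy an additional condition on the different of $K$, which will turn out to be unnecessary.

The group $L=\Aut(\Lambda)/\mu_K$ acts on the space $\CC H^n$ of negative lines in $V$. Each $r\in\Lambda$ with $h(r,r)=1$ has a \emph{mirror} $H_r=r^\perp\subset\CC H^n$ and a reflection $\phi_r(x)=x-(1-\zeta)h(x,r)r$. The mirrors form a locally finite family, with union $\mr H$. For $x\in\CC H^n$, let $G(x)\subset L$ be generated by the $\phi_r$ with $x\in H_r$.

Let $P\mr A$ be the set of anti-unitary involutions of $\Lambda$ modulo $\mu_K$. Each $\beta\in P\mr A$ fixes a copy $\RR H^n_\beta\subset \CC H^n$ of real hyperbolic space, with stabilizer $L_\beta\subset L$. The \emph{attachment} is
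\[
M(\mr L)=L\bs\Big(\coprod_{\beta\in P\mr A}\RR H^n_\beta\Big)\big/\!\sim,
\qquad (x,\beta)\sim(x,\beta')\iff \beta'\beta\in G(x).
\]
It is a complete hyperbolic orbifold of finite volume (Theorem \ref{thm:dgf}). Write $p_\beta\colon\RR H^n_\beta\to M(\mr L)$ for the natural map. For $\alpha\in P\mr A$, let $M(\mr L,\alpha)$ be the component containing the image of $p_\alpha$, and let $\Gamma(\mr L,\alpha)\subset\PO(n,1)$ be a lattice that uniformizes it. The lattice $\Gamma^n_\eis$ arises from $\mr L^n_\eis=(\QQ(\sqrt{-3}),\diag(-1,1,\dots,1))$ and coordinatewise conjugation $\alpha_0$.

\subsection{Arithmeticity and trace fields}

A lattice in $\PO(n,1)$ is \emph{quasi-arithmetic} if a subgroup of finite index lies in the projection of $\mathbf H(\QQ)\cap\mathbf H(\RR)^\circ$, where $\mathbf H$ is an adjoint $\QQ$-simple group such that $\mathbf H(\RR)^\circ$ is the product of $\PO(n,1)^\circ$ and a compact group. Arithmetic lattices are quasi-arithmetic. The \emph{trace field} of a subgroup of $\PO(n,1)$ is generated by the traces $\tr\Ad\gamma$ of its elements. Call a mirror $H$ \emph{$\alpha$-real} if $\alpha(H)=H$.

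\begin{theorem}\label{thm:arith}
Let $\mr L$ be a Lorentzian hermitian lattice, let $\alpha\in P\mr A$, and put $\Gamma=\Gamma(\mr L,\alpha)$.
\begin{enumerate}
\item If there is no $\alpha$-real mirror, then $\Gamma$ is conjugate to the arithmetic lattice $L_\alpha$.
\item If there is an $\alpha$-real mirror, then $\Gamma$ is not quasi-arithmetic. Its adjoint traces are algebraic integers, and every subgroup of finite index has trace field $F'$.
\end{enumerate}
\end{theorem}

Thus $\Gamma^n_\eis$ has trace field $\QQ(\sqrt3)$ for every $n$; for $n=4$, a representation over $\ZZ[\sqrt3]$ was found in \cite{ACT10}. The theorem also makes the conditional result \cite[Theorem 1.8]{dGF} unconditional.

Question 1.5 of \cite{dGF} asks whether $\RR H^n_\alpha\cap\mr H\ne\emptyset$ forces non-arithmeticity. By Theorem \ref{thm:arith} it does when the intersection contains a hyperplane. In general it does not.

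\begin{example}
Let $K$ be imaginary quadratic, let $h=\diag(-2,1,1,2,\dots,2)$, and let $\alpha(x)=(\bar x_0,\bar x_2,\bar x_1,\bar x_3,\dots,\bar x_n)$. This lattice is admissible, and $[1:0:\dots:0]\in\RR H^n_\alpha\cap\mr H$. If $H_r$ were $\alpha$-real, then $\alpha(r)=ur$ with $|u|=1$. This gives $|r_1|=|r_2|$, so $h(r,r)$ would be even. Hence there is no $\alpha$-real mirror, and $\Gamma(\mr L,\alpha)$ is arithmetic.
\end{example}

\subsection{Comparison with hybrids}

\begin{definition}
A \emph{piece} is a connected complete hyperbolic $n$-manifold of finite volume, with totally geodesic boundary of finite volume, whose holonomy group lies in a quasi-arithmetic lattice. A \emph{hybrid} is the holonomy group of a complete hyperbolic manifold without boundary obtained from finitely many pieces by gluing boundary components isometrically in pairs.
\end{definition}

This covers the gluings of arithmetic pieces in the sense of Emery and Mila \cite{EM}. In particular it covers those of Gromov--Piatetski-Shapiro \cite{GPS}, Agol \cite{Ago}, Belolipetsky--Thomson \cite{BT}, Raimbault \cite{Rai} and Gelander--Levit \cite{GL}. Commensurability is understood up to conjugation.

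\begin{theorem}\label{thm:hybrid}
If two distinct $\alpha$-real mirrors meet, then $\Gamma(\mr L,\alpha)$ is not commensurable with any hybrid. In particular, this holds for $\Gamma^n_\eis$ for every $n\ge2$.
\end{theorem}

\begin{corollary}\label{cor:many}
Let $n\ge2$, and let $k\subset k'\subset\RR$ be totally real number fields with $[k':k]=2$. There is a non-arithmetic lattice in $\PO(n,1)$ with trace field $k'$ that is not commensurable with any hybrid, and that is cocompact if and only if $k\neq\QQ$. These lattices form infinitely many cocompact and infinitely many non-cocompact commensurability classes.
\end{corollary}

To our knowledge, non-arithmetic lattices had been shown to be incommensurable with all gluings of arithmetic pieces only in low dimensions. For $n\geq 4$, the closest results are the example in $\PO(5,1)$ of Fisher, Lafont, Miller and Stover \cite[Theorem 1.7]{FLMS} and Kolpakov's non-pseudo-arithmetic lattices in $\PO(4,1)$ \cite{Kol}. These are reflection groups.

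Theorem \ref{thm:hybrid} answers \cite[Question 1.7]{dGF} negatively for all the gluing constructions above. It makes no comparison with reflection groups, which are the other source of non-arithmetic lattices listed in \cite{EM} and exist only in bounded dimension.

\subsection{Subarithmetic subgroups}

A discrete subgroup of $\PO(n,1)$ is \emph{subarithmetic} if it is Zariski dense and a subgroup of finite index lies in an arithmetic lattice. Here and below, \emph{Zariski dense} means that the Zariski closure contains the identity component. Gromov and Piatetski-Shapiro asked whether every lattice in $\PO(n,1)$, perhaps for large $n$, contains a subarithmetic subgroup, and whether it is generated by such subgroups \cite[Question 0.4]{GPS}. Theorem \ref{thm:sub} determines all subarithmetic subgroups of $\Gamma(\mr L,\alpha)$, with the following consequence.

\begin{theorem}\label{thm:gps}
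\begin{enumerate}
\item Every non-arithmetic $\Gamma(\mr L,\alpha)$ has a subgroup $\Gamma_1$ of finite index with a non-zero homomorphism $\Gamma_1\to\ZZ$ that vanishes on every subarithmetic subgroup of $\Gamma_1$.
\item The lattice $\Gamma^4_\eis$ has no subarithmetic subgroup.
\end{enumerate}
\end{theorem}

So the question on generation has a negative answer in every dimension, and the question on existence has a negative answer in dimension four. We do not settle the existence question for large $n$.

\subsection{Volume}

For $0\le j\le n$, let $\Psi^n_j=-x_0^2+3x_1^2+\dots+3x_j^2+x_{j+1}^2+\dots+x_n^2$.

\begin{theorem}\label{thm:volume}
For every $n\ge2$,
\[
\Vol(\Gamma^n_\eis\bs\RR H^n)=\sum_{j=0}^n\Vol\big(\PO(\Psi^n_j,\ZZ)\bs\RR H^n\big).
\]
If $n$ is even, then $L\bs P\mr A$ has exactly $n+1$ elements and $M(\mr L^n_\eis)$ is connected. If $n$ is odd, all components of $M(\mr L^n_\eis)$ other than $\Gamma^n_\eis\bs\RR H^n$ are arithmetic.
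\end{theorem}

For even $n$ the formula is \cite[Conjecture 1.10]{dGF}. The inequality $\geq$ is \cite[Theorem 1.9]{dGF}, and the cases $n=2,4$ of the conjecture were known through the work of Allcock, Carlson and Toledo.

\subsection{Earlier ideas used here}

The attachment and its charts come from \cite{ACT10,dGF}. In computing trace fields of hybrids, Mila \cite{Mil} observed that Galois conjugation changes a gluing isometry at most by the reflection in the gluing hyperplane. Lemma \ref{lem:galois}(1) is the counterpart of this in our setting. Equivariant $1$-Lipschitz folding maps are used to compare lengths on surfaces in \cite{GKW}. Controlling the signs of intersections by congruence conditions, as we do in Section \ref{sec:generation}, goes back to \cite{MR}.

\section{Mirrors and Galois conjugation}

This section collects the algebra we need. Fix $\mr L$ and $\alpha\in P\mr A$, and put $X=\RR H^n_\alpha$.

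\subsection{Orthogonality and real mirrors}

For admissible lattices, the next lemma is \cite[Theorem 2.5]{dGF}, proved there with abelian varieties. For imaginary quadratic $K$ there is an elementary argument \cite[Lemma 7.29]{ACT02}. Taking a norm extends that argument to every CM field.

\begin{lemma}\label{lem:orth}
If $H_r\ne H_t$ and $H_r\cap H_t\ne\emptyset$, then $h(r,t)=0$.
\end{lemma}

\begin{proof}
The vectors $r,t$ are independent and orthogonal to a negative vector of $V$, so their Gram matrix is positive definite. It is also positive definite at every other archimedean place. Hence all conjugates of the algebraic integer $h(r,t)\overline{h(r,t)}\in\OO_F$ lie in $[0,1)$. Its norm is an integer in $[0,1)$, so it vanishes.
\end{proof}

Consequently, complex reflections in mirrors through a point $x$ commute, and they preserve each mirror through $x$. Besides $\phi_r$ we use the unitary maps
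\[
R_r(x)=x-2h(x,r)r,\qquad \psi_r(x)=x-(1+\xi)h(x,r)r ,
\]
which multiply $r$ by $-1$ and by $-\xi$. We have $R_r=\phi_r^{m/2}$ and $\psi_r^2=\phi_r$.

Suppose that $H_r$ is $\beta$-real. Then a representative of $\beta$ preserves the line $\CC r$ and fixes a non-zero vector in it. So $H_r\cap\RR H^n_\beta$ is a hyperplane of $\RR H^n_\beta$, and $R_r$ acts on $\RR H^n_\beta$ as the reflection in this hyperplane. Since $\beta$ is anti-linear, $\beta\psi_r\beta=\psi_r^{-1}$, and therefore
\begin{equation}\label{eq:psi}
\psi_r\beta\psi_r^{-1}=\phi_r\beta\in P\mr A .
\end{equation}
If two distinct $\beta$-real mirrors meet, Lemma \ref{lem:orth} shows that the corresponding hyperplanes of $\RR H^n_\beta$ have orthogonal normals. They therefore meet orthogonally.

\subsection{Galois conjugation}

An isometry $\RR H^n_\beta\to\RR H^n_{\beta'}$ comes from a linear isometry between real forms of $V$. It therefore extends to a unique element of $\PU(V)$, and this element conjugates $\beta$ to $\beta'$. We identify the isometry with its extension. In particular, $\Isom(X)$ is the centralizer of $\alpha$ in $\PU(V)$.

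Let $\mathcal G\subset\PU(V)$ be the image of the unitary group of $\Lambda\otimes_{\OO_K}\OO_{K'}$. It contains $L$ and all the $\psi_r$. Let $s$ generate $\mathrm{Gal}(K'/K)$, so that $s(\xi)=-\xi$. Since $K'$ is a CM field, $s$ commutes with complex conjugation. Applying $s$ to matrix entries in a basis of $\Lambda$ thus defines an automorphism $g\mapsto g^s$ of $\mathcal G$.

\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item We have $l^s=l$ for $l\in L$, and $\psi_r^s=\psi_rR_r$.
\item If $g\in\mathcal G$ conjugates $\alpha$ to $\beta\in P\mr A$, then so does $g^s$.
\item There is an $F$-group $\mathbf G$ with $\mathbf G(\RR)=\Isom(X)$, compact at the other real places of $F$, such that $\mathcal G\cap\Isom(X)\subset\mathbf G(F')$. On this subgroup, $\gamma\mapsto\gamma^s$ is induced by the generator of $\mathrm{Gal}(F'/F)$, and $\tr\Ad\gamma\in\OO_{F'}$.
\end{enumerate}
\end{lemma}

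\begin{proof}
1. This follows from the definitions.

2. In a basis of $\Lambda$, write $\alpha(x)=A\bar x$ and $\beta(x)=B\bar x$ with $A,B$ defined over $K$. The hypothesis says that $gA$ is proportional to $B\bar g$. Apply $s$ to this relation.

3. Choose a $K$-basis of $\Lambda\otimes K$ fixed by a representative of $\alpha$. In this basis $\alpha$ is complex conjugation and $h$ is given by a symmetric matrix $q$ over $F$. Let $\mathbf G\subset\PGL_{n+1}$ be the group of projective similitudes of $q$. An element of $\mathcal G\cap\Isom(X)$ is a real point of $\mathbf G$ that is defined over $K'$, hence over $F'$. The restriction of $s$ to $F'$ is non-trivial because $K'=KF'$. Finally, the eigenvalues of $\Ad\gamma$ are ratios of eigenvalues of an automorphism of $\Lambda\otimes\OO_{K'}$, so they are algebraic units.
\end{proof}

\section{Walls and chambers of the attachment}

In this section we lift the gluing pattern to the universal cover of $M(\mr L,\alpha)$.

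\subsection{Orbifold charts}

Let $x\in\RR H^n_\beta$, and let $H_{r_1},\dots,H_{r_b}$ be the $\beta$-real mirrors through $x$, where $b\geq0$. Since $G(x)$ preserves each mirror through $x$, the number $b$ depends only on $p_\beta(x)$. This defines a function $b\colon M(\mr L)\to\ZZ_{\ge0}$.

These mirrors cut $\RR H^n_\beta$ into $2^b$ closed orthants. Choose one of them. For $J\subset\{1,\dots,b\}$, let $O_J$ be its image under $\prod_{j\in J}R_{r_j}$. Put $\psi_J=\prod_{j\in J}\psi_{r_j}$ and $\beta_J=\psi_J\beta\psi_J^{-1}$. By \eqref{eq:psi} and the definition of $\sim$, the formulas
\[
\theta_{x,\beta}=p_{\beta_J}\circ\psi_J\quad\text{on }O_J
\]
agree on overlaps and define a map $\theta_{x,\beta}\colon\RR H^n_\beta\to M(\mr L)$.

\begin{theorem}[de Gaay Fortman]\label{thm:dgf}
Let $\mr L$ be a Lorentzian hermitian lattice.
\begin{enumerate}
\item The space $M(\mr L)$ is a complete hyperbolic orbifold of finite volume. The restriction of $\theta_{x,\beta}$ to a small ball around $x$ is an orbifold chart centred at $p_\beta(x)$.
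\item The set $L\bs P\mr A$ is finite. Each $L_\beta$ is an arithmetic lattice in $\Isom(\RR H^n_\beta)$, commensurable with the projective orthogonal group of the $\OO_F$-lattice $\Lambda^\beta$.
\item The orbifolds $L_\beta\bs(\RR H^n_\beta-\mr H)$, for $\beta\in L\bs P\mr A$, embed as disjoint open suborbifolds of $M(\mr L)$ whose union has full measure.
\end{enumerate}
\end{theorem}

\begin{proof}
For admissible $\mr L$ this is \cite[Theorems 1.2 and 3.6]{dGF}, and the charts are constructed in the proof of \cite[Proposition 5.19]{dGF}. We match them with our notation. In a ball coordinate $t_j$ normal to $H_{r_j}$, the sheets glued at $x$ fill out the set $t_j^m\in\RR$. Modulo $\phi_{r_j}$, this set is $\RR_{\ge0}\cup\xi\RR_{\ge0}$. The chart parametrizes it by $\RR$, multiplying negative numbers by $-\xi$. In \cite{dGF} an odd power of $\xi$ is used in place of $\xi$, which gives the same map to $M(\mr L)$.

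The proofs of these results occupy \cite[\S\S2--5]{dGF}. They use the condition on the different only through the orthogonality statement \cite[Theorem 2.5]{dGF}. Lemma \ref{lem:orth} supplies that statement for every $\mr L$.
\end{proof}

\subsection{The universal cover}

Near a point $x_0\in X-\mr H$, the map $p_\alpha$ is a chart. We may therefore choose the orbifold universal covering
\[
\pi\colon X\longrightarrow M(\mr L,\alpha)
\]
so that $\pi=p_\alpha$ near $x_0$. From now on, $\Gamma=\Gamma(\mr L,\alpha)\subset\Isom(X)$ is its deck group. Two charts centred at the same point differ by an isometry. So whenever $\pi(z)=p_\beta(x)$, there is an isometry $g\colon X\to\RR H^n_\beta$ with
\begin{equation}\label{eq:local}
g(z)=x,\qquad \pi=\theta_{x,\beta}\circ g\ \text{ near } z .
\end{equation}

\begin{lemma}\label{lem:walls}
There is a locally finite $\Gamma$-invariant family of hyperplanes of $X$ such that exactly $b(\pi(z))$ of them pass through each point $z$. Any two of them are disjoint or orthogonal.
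\end{lemma}

\begin{proof}
Let $y\in O_J$ be close to $x$. Every mirror through $\psi_J(y)$ passes through $x$, and such a mirror is $\beta_J$-real if and only if it is $\beta$-real. Hence $b(\theta_{x,\beta}(y))$ is the number of $j$ with $y\in H_{r_j}$. By \eqref{eq:local}, near any $z\in X$ the set $W=\{b\circ\pi\ge1\}$ is the union of $b(\pi(z))$ mutually orthogonal hyperplanes through $z$.

It follows that, for any hyperplane $P$, the interior of $W\cap P$ in $P$ is also closed in $P$. So it is empty or all of $P$. The hyperplanes contained in $W$ form the required family.
\end{proof}

We call these hyperplanes \emph{walls}, and the components of their complement \emph{chambers}. Let $\Gamma_C$ be the stabilizer of a chamber $C$. A \emph{frame} of $C$ is an element $g\in\PU(V)$ such that $\beta=g\alpha g^{-1}$ lies in $P\mr A$ and $\pi=p_\beta\circ g$ on $C$.

\begin{proposition}\label{prop:frames}
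The frames of a chamber $C$ form a single coset $Lg$, and the identity is a frame of the chamber $C_0$ containing $x_0$. Let $g$ be a frame of $C$, and put $\beta=g\alpha g^{-1}$.
\begin{enumerate}
\item The set $g(C)$ is a component of the complement of the $\beta$-real mirrors in $\RR H^n_\beta$, and $g\Gamma_Cg^{-1}=\Stab_{L_\beta}(g(C))$.
\item Let $C'$ be adjacent to $C$ along a wall $P$. Then $g(P)=H_r\cap\RR H^n_\beta$ for a $\beta$-real mirror $H_r$, and $\psi_rg$ is a frame of $C'$.
\item For $\gamma\in\Gamma$, the element $g\gamma^{-1}$ is a frame of $\gamma C$.
\item All frames lie in $\mathcal G$, and $\Gamma\subset\mathcal G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near each point of $C$, equation \eqref{eq:local} reads $\pi=p_\beta\circ g$. Suppose that $p_\beta\circ g=p_{\beta'}\circ g'$ on a non-empty open set. Then $g'(y)\in L\,g(y)$ for all $y$ in that set. As $L$ is countable, Baire's theorem gives $l\in L$ with $g'=lg$ on a smaller open set, and hence $g'=lg$. Conversely, $p_{l\beta l^{-1}}\circ l=p_\beta$ for all $l\in L$. So the coset $Lg$ is well defined and locally constant, hence constant on $C$. The assertion on $C_0$ is our normalization of $\pi$.

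1. By continuity, $\pi=p_\beta\circ g$ on the closure of $C$. By Lemma \ref{lem:walls}, $g(C)$ misses the $\beta$-real mirrors and $g(\partial C)$ lies in their union. This proves the first claim. If $\gamma\in\Gamma_C$, then $g\gamma$ is a frame of $C$, so $g\gamma g^{-1}\in L$. Conversely, if $l\in L_\beta$ preserves $g(C)$, then $\gamma=g^{-1}lg$ satisfies $\pi\circ\gamma=\pi$ on $C$. The same Baire argument gives $\gamma\in\Gamma$.

2. Apply \eqref{eq:local} at a point of the common face that lies on no other wall. We obtain $g_1$ and $r$ with $g_1(P)\subset H_r$ such that $g_1$ and $\psi_rg_1$ are frames of $C$ and $C'$, in some order. The mirror $H_r$ is real for both associated involutions. The order does not matter, because $\psi_r^2\in L$ and $\psi_r$ fixes $H_r$ pointwise. So the claim holds for one frame of $C$. It then holds for all, since $l\psi_rl^{-1}=\psi_{l(r)}$ for $l\in\Aut(\Lambda)$.

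3. This follows from $\pi\circ\gamma^{-1}=\pi$.

4. Any chamber is joined to $C_0$ by a finite chain of adjacent chambers, so its frames lie in $\mathcal G$ by item 2. By item 3, $\gamma^{-1}$ is a frame of $\gamma C_0$ for each $\gamma\in\Gamma$.
\end{proof}

Item 1, applied to $C_0$, shows that \emph{walls exist if and only if there is an $\alpha$-real mirror}.

\section{Folding the attachment}

By Proposition \ref{prop:frames}(4) and Lemma \ref{lem:galois}, we have $\Gamma\subset\mathbf G(F')$, and $\gamma\mapsto\gamma^s$ is a homomorphism $\Gamma\to\Isom(X)$. We now describe this homomorphism geometrically. Write $R_P$ for the reflection of $X$ in a hyperplane $P$.

\begin{proposition}\label{prop:fold}
There is a $1$-Lipschitz map $f\colon X\to X$ with the following properties.
\begin{enumerate}
\item We have $f\circ\gamma=\gamma^s\circ f$ for all $\gamma\in\Gamma$.
\item For every wall $P$, we have $f\circ R_P=f$ in a neighbourhood of $P$.
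\end{enumerate}
\end{proposition}

\begin{proof}
For a chamber $C$ with frame $g$, put
\[
f_C=(g^s)^{-1}g .
\]
By Lemma \ref{lem:galois}, this is independent of the frame and commutes with $\alpha$. So $f_C\in\Isom(X)$. If $C'$ is adjacent to $C$ along $P$, then Proposition \ref{prop:frames}(2) gives
\begin{equation}\label{eq:fold}
f_{C'}=(g^s)^{-1}(\psi_r^s)^{-1}\psi_r\,g=(g^s)^{-1}R_r\,g=f_C\,R_P .
\end{equation}
Near a point $z$, the chambers are the orthants cut out by the walls through $z$. By \eqref{eq:fold}, the corresponding maps $f_C$ all agree at $z$. They therefore define a map $f$ that equals $f_C$ on the closure of each chamber $C$. A geodesic segment is a finite union of segments lying in closed chambers, so $f$ is $1$-Lipschitz.

Near a point of $P$, the reflection $R_P$ exchanges each orthant with the adjacent one across $P$. Thus item 2 follows from \eqref{eq:fold}. Proposition \ref{prop:frames}(3) gives $f_{\gamma C}=\gamma^sf_C\gamma^{-1}$, which is item 1.
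\end{proof}

Let $\ell(\gamma)=\inf_{y\in X}d(y,\gamma y)$ be the translation length of $\gamma\in\Isom(X)$, with curvature normalized to $-1$. The spectral radius of $\Ad\gamma$ is $e^{\ell(\gamma)}$. A geodesic \emph{crosses} a hyperplane if it meets it in exactly one point.

\begin{corollary}\label{cor:short}
If $\gamma\in\Gamma$ is loxodromic and its axis crosses a wall, then $\ell(\gamma^s)<\ell(\gamma)$.
\end{corollary}

\begin{proof}
Suppose the axis crosses $P$ at $z$. Choose $y,y'$ on the axis, close to $z$ and strictly on opposite sides of $P$, with $y'$ between $y$ and $\gamma y$. The segment from $y$ to $R_Py'$ does not contain $z$. Hence
\[
d(fy,fy')=d(fy,fR_Py')\le d(y,R_Py')<d(y,z)+d(z,R_Py')=d(y,y').
\]
It follows that
\[
\ell(\gamma^s)\le d(fy,f\gamma y)\le d(fy,fy')+d(fy',f\gamma y)<d(y,y')+d(y',\gamma y)=\ell(\gamma).\qedhere
\]
\end{proof}

\section{Arithmeticity and commensurability}

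In this section we prove Theorems \ref{thm:arith} and \ref{thm:hybrid} and Corollary \ref{cor:many}. We use two standard facts about a discrete group $\Delta\subset\Isom(X)$. First, $\Delta$ is Zariski dense if and only if the convex hull of its limit set has non-empty interior (cf.\ \cite[\S4.4]{CG}). Second, in that case the pairs of endpoints of axes of loxodromic elements are dense among pairs of limit points.

\subsection{Subgroups that preserve a chamber}

\begin{theorem}\label{thm:sub}
For a Zariski dense subgroup $\Delta\subset\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Delta$ is subarithmetic.
\item A subgroup of finite index in $\Delta$ lies in a quasi-arithmetic lattice.
\item $\ell(\delta^s)=\ell(\delta)$ for all $\delta\in\Delta$.
\item $\Delta$ preserves a chamber.
\end{enumerate}
\end{theorem}

\begin{proof}
$[1\Rightarrow2]$ This is clear.

$[2\Rightarrow3]$ Since $\ell(\delta^j)=j\ell(\delta)$ for $j\geq1$, we may replace $\Delta$ by a subgroup of finite index. So we may assume that $\Delta$ is a subgroup of $\mathbf H(\QQ)\cap\mathbf H(\RR)^\circ$, with $\mathbf H$ as in the definition of quasi-arithmeticity. (This group projects injectively to $\PO(n,1)$, because $\mathbf H$ is adjoint and $\QQ$-simple.) Then $\mathrm{Lie}(\mathbf H)$ is a representation of $\Delta$ over $\QQ$. Its complexification is $\Ad\oplus\,\rho$, where $\Ad$ is the adjoint action on $\mathfrak g_\CC=\mathrm{Lie}(\mathbf G)\otimes_F\CC$ and $\rho$ has bounded image.

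Extend $s|_{F'}$ to an automorphism of $\CC$. Twisting by this automorphism does not change a representation defined over $\QQ$, and it turns $\Ad$ into $\Ad^s\colon\delta\mapsto\Ad(\delta^s)$. Therefore $\Ad^s$ embeds into $\Ad\oplus\,\rho$.

The group $\Delta^s$ is Zariski dense in $\mathbf G^\circ$, being a Galois conjugate of $\Delta$. So the irreducible summands of $\Ad^s$ are the simple ideals of $\mathfrak g_\CC$. There is one such ideal if $n\ne3$, and there are two complex conjugate ones if $n=3$. If $\Delta^s$ acted with bounded image on one of them, it would do so on $\mathfrak g_\CC$. It would then fix a point of $X$, contradicting Zariski density.

Hence every morphism $\Ad^s\to\rho$ is zero, and $\Ad^s\cong\Ad$ by dimension. Comparing spectral radii gives item 3.

$[3\Rightarrow4]$ By Corollary \ref{cor:short}, no axis of an element of $\Delta$ crosses a wall. By the density of pairs of endpoints, no wall has limit points of $\Delta$ strictly on both sides. So the interior of the convex hull of the limit set misses all walls. This interior is non-empty, connected and $\Delta$-invariant. It therefore lies in a single chamber, which $\Delta$ preserves.

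$[4\Rightarrow1]$ By Proposition \ref{prop:frames}(1), $\Gamma_C$ lies in the arithmetic lattice $g^{-1}L_\beta g$.
\end{proof}

\subsection{The trace field}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
1. If there is no $\alpha$-real mirror, then $C_0=X$, and Proposition \ref{prop:frames}(1) gives $\Gamma=L_\alpha$.

2. Now walls exist. Let $\Gamma_1\subset\Gamma$ have finite index. Its limit set is the whole sphere, so it preserves no chamber. Thus all four conditions of Theorem \ref{thm:sub} fail for $\Gamma_1$. In particular, $\Gamma$ is not quasi-arithmetic.

By Lemma \ref{lem:galois}(3), the adjoint traces lie in $\OO_{F'}$. Let $k\subset F'$ be the trace field of $\Gamma_1$, and let $\kappa\colon F'\to\RR$ be an embedding that is the identity on $k$. As $F'$ is totally real, it suffices to show that $\kappa$ is the inclusion.

If $\kappa|_F$ were not the inclusion, then $\mathbf G$ would be compact at $\kappa$. The numbers $\tr\Ad\gamma=\kappa(\tr\Ad\gamma)$ would then be bounded on $\Gamma_1$, which fails along the powers of a loxodromic element. So $\kappa$ is the inclusion or $s$. If $\kappa=s$, then $\tr(\Ad\gamma^s)^j=\tr(\Ad\gamma)^j$ for all $\gamma\in\Gamma_1$ and $j\geq1$. So $\Ad\gamma^s$ and $\Ad\gamma$ have the same eigenvalues. Condition 3 of Theorem \ref{thm:sub} then holds for $\Gamma_1$, a contradiction.
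\end{proof}

\subsection{Hybrids}

\begin{proof}[Proof of Theorem \ref{thm:hybrid}]
By hypothesis, $b\geq2$ at some point of $M(\mr L,\alpha)$. So two distinct walls meet, by Lemma \ref{lem:walls}.

Suppose that $\Gamma_2\subset\Isom(X)$ is a hybrid and that $\Gamma\cap\Gamma_2$ has finite index in both groups. The gluing hypersurfaces of $\Gamma_2\bs X$ lift to a locally finite family $\mathcal P$ of pairwise disjoint hyperplanes. Let $T$ be the closure of a component of their complement, and let $\Delta$ be its stabilizer in $\Gamma_2$. Then $\Delta\bs T$ is one of the pieces.

We claim that $T$ equals the convex hull $Q$ of the limit set of $\Delta$. We have $Q\subset T$, because $T$ is closed, convex and invariant. Each boundary hyperplane of $T$ has a stabilizer of finite covolume, so $\partial T\subset Q$. Suppose that some point of $T$ is not in $Q$. It lies in a half-space disjoint from $Q$. This half-space misses $\partial T$, so it is contained in $T$. The interior of its ideal boundary lies in the domain of discontinuity of the torsion-free group $\Delta$. So a smaller half-space embeds in $\Delta\bs T$, which contradicts finiteness of the volume. This proves the claim.

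The group $\Delta\cap\Gamma$ has finite index in $\Delta$, so it has the same limit set. It is therefore Zariski dense, and it lies in a quasi-arithmetic lattice. By Theorem \ref{thm:sub} it preserves a chamber $C$. Hence $T=Q$ lies in the closure of $C$, and no wall meets the interior of $T$.

This holds for every $T$. Each wall is thus covered by the countably many members of $\mathcal P$, and so belongs to $\mathcal P$. The walls are therefore pairwise disjoint, a contradiction.

For $\Gamma^n_\eis$, the mirrors $x_1=0$ and $x_2=0$ are $\alpha_0$-real and meet.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
Write $k'=k(\sqrt d)$, where $d\in k$ is totally positive and not a square. Let $K=k(\sqrt{-d})$, so that $F=k$. Since $i\notin K$, we have $m\equiv2\bmod4$. Hence $K'=K(i)$ and $F'=k'$.

Choose $\lambda\in\OO_k$ positive with all its other conjugates negative, taking $\lambda=1$ if $k=\QQ$. Let $h=\diag(-\lambda,1,\dots,1)$ and $\alpha(x)=\bar x$. The mirrors $x_1=0$ and $x_2=0$ are $\alpha$-real and meet, so Theorems \ref{thm:arith}(2) and \ref{thm:hybrid} apply.

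If $k\ne\QQ$, each $\Lambda^\beta$ is anisotropic. Then $M(\mr L)$ is covered by the images of finitely many compact spaces $L_\beta\bs\RR H^n_\beta$, so it is compact. If $k=\QQ$, a ray in $X$ towards the isotropic vector $(1,1,0,\dots,0)\in\Lambda$ runs into a cusp of $L\bs\CC H^n$. The continuous map $M(\mr L,\alpha)\to L\bs\CC H^n$ then has unbounded image, so $M(\mr L,\alpha)$ is not compact. Finally, different fields $k'$ give incommensurable lattices by Theorem \ref{thm:arith}(2).
\end{proof}

\section{The question of Gromov and Piatetski-Shapiro}

By Theorem \ref{thm:sub}, both parts of Theorem \ref{thm:gps} are statements about chamber stabilizers.

\subsection{Generation}\label{sec:generation}

\begin{proof}[Proof of Theorem \ref{thm:gps}(1)]
We construct the homomorphism by counting wall crossings with signs. Use the coordinates from the proof of Lemma \ref{lem:galois}(3). View $X$ as one sheet of the hyperboloid $h(y,y)=-1$ in $\RR^{n+1}$, and $\Isom(X)$ as the group of linear isometries preserving this sheet. Elements of $\mathbf G(F')$ then have real algebraic entries. Unit normals of walls are algebraic too, since $R_P=g^{-1}R_rg\in\mathbf G(F')$.

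Since $\Gamma$ is non-arithmetic, there is a wall $v^\perp$, with $h(v,v)=1$. Choose a loxodromic $\gamma\in\Gamma$ whose axis crosses it, say at $z$. Let $u$ be an eigenvector of $\gamma$ in the forward light cone, with eigenvalue $\lambda>1$. After changing the sign of $v$ and rescaling $u$, we may assume that $h(v,u)=1$. Let $S$ be the set of $w\in\Gamma v$ such that the axis crosses $w^\perp$ at a point of $[z,\gamma z]$. This set is finite and contains $v$, and $h(w,u)\ne0$ for $w\in S$.

As $\Gamma$ is finitely generated, there is a number field $k$ with $F\subset k\subset\RR$ that contains $\lambda$ and the entries of $u$, of $v$ and of all elements of $\Gamma$. Put
\[
\Omega=\{\lambda\}\cup\{h(w,u):w\in S\}\subset k^\times .
\]
Complex conjugation is an element of the abelian group $\mathrm{Gal}(k(\sqrt\Omega)/k)$. By Chebotarev's theorem it is the Frobenius element of infinitely many primes $\mathfrak p$ of $k$. Choose such a $\mathfrak p$, of odd residue characteristic, at which $q$, $u$, $v$ and $\Gamma$ are integral and the elements of $\Omega$ are units. Then an element of $\Omega$ is a square modulo $\mathfrak p$ if and only if it is positive.

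Let $\Gamma(\mathfrak p)$ be the kernel of reduction modulo $\mathfrak p$, and put $\Gamma_1=\langle\gamma\rangle\Gamma(\mathfrak p)$. If $w=\gamma^j\delta v$ with $\delta\in\Gamma(\mathfrak p)$, then
\[
h(w,u)=\lambda^{-j}h(\delta v,u)\equiv\lambda^{-j}\pmod{\mathfrak p},
\]
which is a square. Therefore
\begin{equation}\label{eq:positive}
h(w,u)>0\qquad\text{for all }w\in S\cap\Gamma_1v .
\end{equation}

For $y,y'\in X$, define
\[
c(y,y')=\sum_{w\in\Gamma_1v}\big(\sgn h(w,y')-\sgn h(w,y)\big).
\]
The sum has finitely many non-zero terms, because the walls are locally finite. The function $c$ is $\Gamma_1$-invariant and satisfies $c(y,y')+c(y',y'')=c(y,y'')$. So $\chi(\delta)=c(y,\delta y)$ is independent of $y$ and defines a homomorphism $\chi\colon\Gamma_1\to\ZZ$. Taking $y$ in a chamber shows that $\chi$ vanishes on the stabilizer of that chamber. By Theorem \ref{thm:sub}, it vanishes on all subarithmetic subgroups.

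Only the $w\in S\cap\Gamma_1v$ contribute to $\chi(\gamma)=c(z,\gamma z)$. For these, \eqref{eq:positive} shows that $h(w,\cdot)$ passes from negative to positive along the axis oriented towards $u$. So all terms are non-negative, and the term of $v$ equals $1$. Hence $\chi(\gamma)>0$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:gps}(2)]
By Theorem \ref{thm:sub} and Proposition \ref{prop:frames}(1), it suffices to prove the following: if $D$ is a component of the complement of the $\beta$-real mirrors in $\RR H^4_\beta$, then $\Stab_{L_\beta}(D)$ is not Zariski dense.

The other mirrors meet $\RR H^4_\beta$ in codimension two, if at all, so $D-\mr H$ is connected. Hence $\Stab_{L_\beta}(D)$ is a quotient of the orbifold fundamental group of a component of $L_\beta\bs(\RR H^4_\beta-\mr H)$. By \cite[Theorems 1.1, 3.3 and 4.1]{ACT10}, these are the components of the moduli space of smooth real cubic surfaces. By \cite[Table 1.2]{ACT10}, each of their fundamental groups is one of
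\[
S_5,\qquad (S_3\times S_3)\rtimes\ZZ/2,\qquad (D_\infty\times D_\infty)\rtimes\ZZ/2,\qquad W,
\]
where $W=\langle t_1,t_2,t_3,t_4\rangle$ is the Coxeter group whose diagram is a path with labels $\infty,3,3$. The first three groups are virtually abelian, so they have no Zariski dense image.

Consider an isometric action of $W$ on $\RR H^4$, viewed as a linear action on $\RR^{4,1}$. The subgroup $\langle t_2,t_3,t_4\rangle$ is $S_4$, and $t_1$ commutes with $S_3=\langle t_3,t_4\rangle$. If $S_4$ does not act faithfully, then $t_2t_4$ acts trivially, and the image of $W$ is finite.

Suppose that $S_4$ acts faithfully. It fixes a point of $\RR H^4$, so $\RR^{4,1}=U_3\oplus U_2$, where $U_3$ is irreducible of dimension three and $U_2$ is the sum of the trivial character and one further character. The $S_3$-invariant lines span a three-dimensional space $U\supset U_2$, which $t_1$ preserves. If $S_4$ acts trivially on $U_2$, then an eigenspace of $t_1|_U$ of dimension at least two meets $U_2$ non-trivially. Otherwise, one of the two characters in $U_2$ has multiplicity one in the $S_3$-module $U$, and $t_1$ preserves its line. In both cases $W$ preserves a line, so its image is not Zariski dense.
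\end{proof}

\section{Volume}

In this section $\Lambda$ is the Eisenstein lattice $\diag(-1,1,\dots,1)$ over $E=\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$, with standard basis $e_0,\dots,e_n$. For $0\le j\le n$, put
\[
\alpha_j(x)=(\bar x_0,-\bar x_1,\dots,-\bar x_j,\bar x_{j+1},\dots,\bar x_n).
\]
For an anti-unitary involution $\beta$ of $\Lambda$, the fixed lattice $\Lambda^\beta$ is an integral $\ZZ$-lattice of signature $(n,1)$. Call $\beta$ \emph{odd} if $\Lambda^\beta$ contains a vector of odd norm.

The invariants modulo $\sqrt{-3}$ used below, and formula \eqref{eq:recover} for the $\alpha_j$, appear in \cite{ACT10} and \cite[\S7]{dGF}. We show that these invariants classify the odd involutions in every rank.

\begin{proposition}\label{prop:odd}
Every odd anti-unitary involution of $\Lambda$ is $\Aut(\Lambda)$-conjugate to exactly one of the $2n+2$ involutions $\pm\alpha_j$.
\end{proposition}

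\begin{proof}
\emph{Step 1: local structure.} Let $\beta$ be any anti-unitary involution and put $N=\Lambda^\beta$. A subscript $p$ denotes tensor product with $\ZZ_p$. For $x\in\Lambda$ we have
\[
\sqrt{-3}\,x=\big(\omega x+\beta(\omega x)\big)-\bar\omega\big(x+\beta x\big)\in E\cdot N .
\]
So for $p\ne3$ we have $\Lambda_p=N_p\otimes_\ZZ E$, and $N_p$ is unimodular.

The space $\Lambda/\sqrt{-3}\Lambda$ is a non-degenerate symmetric bilinear space over $\mathbb F_3$, on which $\beta$ acts as an orthogonal involution. It contains an anisotropic eigenvector. Using $(x\pm\beta x)/2$, lift this to $e\in\Lambda_3$ with $\beta e=\pm e$. Since $h(e,e)$ is a unit, $e$ splits off, with $\beta$-stable unimodular complement. By induction, $\Lambda_3$ has an orthogonal basis of such vectors.

Let $A$ and $B$ be the $\ZZ_3$-spans of the basis vectors with signs $+$ and $-$. Then $N_3=A\oplus\sqrt{-3}B$. Put
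\[
a(\beta)=\operatorname{rank}B,\qquad \varepsilon(\beta)=\det A\in\ZZ_3^\times/(\ZZ_3^\times)^2=\{\pm1\}.
\]
These can be read off modulo $\sqrt{-3}$, so they are conjugacy invariants. We have $\det B=-\varepsilon(\beta)$. Hence $(a,\varepsilon)$ determines $N_3$, and $\det N=-3^{a}$. Checking at each prime also gives
\begin{equation}\label{eq:recover}
\Lambda=E\cdot N+E\cdot\sqrt{-3}\,N^\vee ,
\end{equation}
where $N^\vee$ is the dual lattice. So any isometry $\Lambda^\beta\to\Lambda^{\beta'}$ extends to an automorphism of $\Lambda$ that conjugates $\beta$ to $\beta'$.

\emph{Step 2: the invariants determine an odd involution.} Let $N$ and $N'$ be the fixed lattices of two odd involutions with the same invariants. They have the same signature and determinant, and they are isometric over $\ZZ_3$. For $p>3$ they are unimodular, hence isometric over $\ZZ_p$. By Hilbert reciprocity they are isometric over $\QQ_2$. Odd unimodular $\ZZ_2$-lattices on the same quadratic space are isometric \cite[93:16]{OM}. So $N$ and $N'$ lie in the same genus.

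If an indefinite genus of rank $\nu$ and determinant $D$ has more than one class, then $4^{\lfloor\nu/2\rfloor}D$ is divisible by $t^{\nu(\nu-1)/2}$ for some non-square positive integer $t\equiv0,1\bmod4$ \cite[Chapter 15, Theorem 21]{CS}. Here $\nu=n+1\ge3$ and $D=-3^a$. We cannot have $4\mid t$, since $\nu(\nu-1)/2>\lfloor\nu/2\rfloor$. An odd $t$ would be a power of $3$ congruent to $1$ modulo $4$, hence a square. So $N\cong N'$, and the two involutions are conjugate.

\emph{Step 3: the possible invariants.} If $a=0$ then $\varepsilon=-1$, and if $a=n+1$ then $\varepsilon=1$. This leaves $2n+2$ pairs $(a,\varepsilon)$. The involution $\alpha_j$ has invariants $(j,-1)$, and $-\alpha_j$ has invariants $(n+1-j,1)$, so each pair occurs exactly once. These involutions are odd, since they fix $e_0$ and $\sqrt{-3}\,e_0$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
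Conjugation by a scalar $u\in\mu_K$ sends $\beta$ to $u^2\beta$. So the classes of $\beta$ and $\beta'$ in $P\mr A$ are $L$-conjugate if and only if $\beta'$ is $\Aut(\Lambda)$-conjugate to $\pm\beta$. By Proposition \ref{prop:odd}, the $\alpha_j$ give $n+1$ distinct elements of $L\bs P\mr A$. At the point $x=[e_0]$ we have $\alpha_j\alpha_0=R_{e_1}\cdots R_{e_j}\in G(x)$. Hence the image of every $p_{\alpha_j}$ lies in $M(\mr L^n_\eis,\alpha_0)$.

Suppose that $\beta$ has a real mirror $H_r$. Then $\beta r=ur$, where $u=h(\beta r,r)$ is a unit of $E$. The involution $\bar u\beta$ fixes $r$, so it is odd. The class of $\beta$ is therefore conjugate to that of some $\alpha_j$.

Consequently, if the class of $\beta$ is not conjugate to that of any $\alpha_j$, then $\beta$ has no real mirror. In that case $M(\mr L^n_\eis,\beta)$ is arithmetic by Theorem \ref{thm:arith}, so it is not the non-arithmetic component $M(\mr L^n_\eis,\alpha_0)$. Theorem \ref{thm:dgf}(3) now gives
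\[
\Vol(\Gamma^n_\eis\bs\RR H^n)=\sum_{j=0}^n\Vol(L_{\alpha_j}\bs\RR H^n_{\alpha_j}).
\]
By \cite[Theorem 10.1]{dGF}, $L_{\alpha_j}$ is the group $\PO(\Psi^n_j,\ZZ)$. This proves the formula and the assertion for odd $n$.

If $n$ is even, every $\Lambda^\beta$ has odd rank and odd determinant, so it is an odd lattice. The $\alpha_j$ then represent all of $L\bs P\mr A$, and $M(\mr L^n_\eis)$ is connected.
\end{proof}

\end{document}
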